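\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title{Random triangles by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extending work of Riordan on larger cliques, Heckel proved that for some $\epsilon>0$ and all $p\le n^{-2/3+\epsilon}$, the triangles of $G(n,p)$ can be coupled to contain, with high probability, a binomial random hypergraph $H_3(n,\pi)$ with $\pi\sim p^3$. This result transfers Kahn's solution of Shamir's problem to triangle factors. We give a short, self-contained proof by interpolating between the two models and comparing pivotal triples with pivotal edges. It needs no exposure algorithm, correlation inequality or Poisson approximation, and it works for every $\epsilon<1/24$.
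\end{abstract}

\section{Introduction}

Let $H_r(n,\pi)$ be the random hypergraph on $[n]$ in which the $r$-sets are hyperedges independently with probability $\pi$, and let $G(n,p)=H_2(n,p)$. A given $r$-set spans a clique in $G(n,p)$ with probability $p^{\binom r2}$, but these events are dependent. Riordan \cite{riordan}, for $r\ge4$, and Heckel \cite{heckel}, for $r=3$, showed that for small $p$ a slight loss in density removes the dependence.

\begin{theorem}[\cite{heckel,riordan}]\label{thm:known}
For each $r\ge3$ there is an $\epsilon>0$ with the following property. If $p=p(n)\le n^{-2/r+\epsilon}$, then there are $\pi\sim p^{\binom r2}$ and a coupling of $G=G(n,p)$ and $H=H_r(n,\pi)$ in which, whp,\footnote{\emph{With high probability}, that is, with probability tending to $1$ as $n\to\infty$.} every hyperedge of $H$ spans a copy of $K_r$ in $G$.
\end{theorem}

The main application is to $K_r$-factors, whose threshold was found up to a constant by Johansson, Kahn and Vu \cite{jkv}. By Theorem~\ref{thm:known}, Kahn's sharp threshold for perfect matchings in $H_r(n,\pi)$ \cite{kahn} determines this constant. For triangle factors the sharp threshold is $(2\log n)^{1/3}n^{-2/3}$.

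Riordan's proof tests the possible cliques one at a time and estimates the probability of success given all earlier answers. For $r=3$ it is obstructed by \emph{clean $3$-cycles}: the triangles $abx$, $bcy$, $caz$ force the triangle $abc$, which may already have been found absent. Heckel first matches up the clean $3$-cycles of the two models by Poisson approximation, and then analyses Riordan's algorithm conditional on these cycles. The hitting time theorem of \cite{hkmp} and the extension to strictly $1$-balanced graphs in \cite{bhkmp} build on this construction. Morris and Riordan \cite{mr} instead estimate the probabilities of individual outcomes of the clique hypergraph, but do not derive the coupling from these estimates.

In this note we prove Heckel's theorem by a different method, in the following explicit form.

\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large, let $p\le n^{-5/8}$, and put $\pi=(1-7n^{-1/8})p^3$. There is a coupling of $G=G(n,p)$ and $H=H_3(n,\pi)$ in which, with probability at least $1-3n^5p^8$, every hyperedge of $H$ spans a triangle in $G$.
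\end{theorem}

If $p\le n^{-2/3+\epsilon}$, then $n^5p^8\le n^{-1/3+8\epsilon}$. So the case $r=3$ of Theorem~\ref{thm:known} follows, with any $\epsilon<1/24$.

The proof uses two textbook results, the Margulis--Russo formula and the max-flow min-cut theorem. The method of comparing two kinds of pivotality by a local modification, and then integrating along a curve in the parameter plane, comes from percolation theory; see Aizenman and Grimmett \cite{ag}. The passage from increasing events to a coupling is Strassen's theorem \cite{strassen}, whose standard proof in the finite case we include. As in \cite{riordan}, the error terms come from vertices of large degree and from small dense configurations.

\section{Proof}

We identify graphs and $3$-uniform hypergraphs on $[n]$ with their edge sets. Write $K(G)$ for the set of triples spanning triangles in a graph $G$, and $E_t$ for the set of three pairs in a triple $t$. Throughout, $n$ exceeds a large absolute constant and $\delta=n^{-1/8}$.

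We shall show that every up-set $\A$ of hypergraphs (a family closed under adding hyperedges) satisfies
\begin{equation}\label{eq:goal}
 \Pb\bigl(H_3(n,\pi)\in\A\bigr)\le \Pb\bigl(K(G(n,p))\in\A\bigr)+3n^5p^8.
\end{equation}
The coupling is deduced from this at the end. To prove \eqref{eq:goal}, we consider $K(G(n,s))\cup H_3(n,u)$ and raise $s$ from $0$ to $p$ while lowering $u$ from $\pi$ to $0$. The resulting gain is measured by pivotal edges and the loss by pivotal triples, so we begin by comparing these.

Given an up-set $\A$ and a graph $G$, we say that
\begin{itemize}
\item a triple $t$ is \emph{pivotal} if $K(G)\notin\A$ and $K(G)\cup\{t\}\in\A$;
\item an edge $e\in G$ is \emph{pivotal} if $K(G)\in\A$ and $K(G\setminus\{e\})\notin\A$;
\item a triangle $t\in K(G)$ is \emph{essential} if its three edges are pivotal and $K(G\setminus E_t)\cup\{t\}\in\A$.
\end{itemize}
Let $X$, $Y$ and $Z$ be the numbers of pivotal triples, pivotal edges and essential triangles, respectively. In the next two lemmas $\A$ is arbitrary, and expectations refer to $G(n,s)$ with $0<s\le n^{-5/8}$. In this range, each of $ns^2$, $s\sqrt n$ and $n^3s^5$ is at most $\delta$.

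The first lemma holds because essential triangles are almost always edge-disjoint.

\begin{lemma}\label{lem:essential}
$\E Z\le\frac13\E Y+5n^5s^8$.
\end{lemma}

\begin{proof}
Call a quadruple $(a,b,c,d)$ of distinct vertices \emph{crowded} if $abc$ and $abd$ are triangles of $G$, and each of $ac,bc,ad,bd$ forms a triangle with some vertex outside $\{a,b,c,d\}$.

We claim that if $abc$ and $abd$ are distinct essential triangles, then $(a,b,c,d)$ is crowded. The hypergraph $K(G\setminus E_{abd})\cup\{abd\}$ belongs to $\A$ and is contained in $K(G)$. Since $ac$ is pivotal, some triple of this hypergraph contains $ac$. That triple is not $abd$, so it is a triangle $acx$ of $G$ using neither $ab$ nor $ad$. Hence $x\notin\{a,b,c,d\}$. The other three edges are symmetric, and the claim follows.

Thus, after discarding at most one essential triangle per crowded quadruple, we are left with edge-disjoint triangles made of pivotal edges. There are at most $Y/3$ of these.

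In a crowded quadruple, either the four outside vertices are distinct, or some outside vertex is adjacent to at least three of $a,b,c,d$. The expected number of crowded quadruples is therefore at most
\[
 n^4s^5\bigl(n^4s^8+4ns^3\bigr)=n^5s^8\bigl(n^3s^5+4\bigr)\le5n^5s^8.\qedhere
\]
\end{proof}

Next we relate pivotal triples to essential triangles by filling in their edges.

\begin{lemma}\label{lem:fill}
$s^3\,\E X\le\E Z+2\delta\,\E Y+n^5s^8$.
\end{lemma}

\begin{proof}
Suppose that the triple $t$ is pivotal in $G$. Then $K(G)\notin\A$ and $K(G\cup E_t)\in\A$. Choose a minimal set $S\subseteq E_t\setminus G$ such that $G'=G\cup S$ satisfies $K(G')\in\A$. This set is non-empty, and by minimality all its edges are pivotal in $G'$. If $|S|=3$, then $G=G'\setminus E_t$, so $t$ is essential in $G'$.

The map $(G,t)\mapsto(G',t,S)$ is injective, and
\[
 s^3\,\Pb\bigl(G(n,s)=G\bigr)\le s^{3-|S|}\,\Pb\bigl(G(n,s)=G'\bigr).
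\]
Let $W$ count the paths consisting of two pivotal edges. For a given $G'$, the number of possible pairs $(t,S)$ is at most $nY(G')$ with $|S|=1$, at most $W(G')$ with $|S|=2$, and at most $Z(G')$ with $|S|=3$. Summing over $(G,t)$ gives
\begin{equation}\label{eq:fill}
 s^3\,\E X\le ns^2\,\E Y+s\,\E W+\E Z.
\end{equation}

We always have $W\le n^3$, and $W\le\sqrt n\,Y$ unless some vertex has degree at least $k=\lceil\sqrt n\,\rceil$. Such a vertex exists with probability at most
\[
 n\binom nk s^k\le n(3s\sqrt n)^k\le n(3s\sqrt n)^7(3\delta)^{k-7}\le s^7.
\]
Hence $s\,\E W\le\delta\,\E Y+n^3s^8$. As $ns^2\le\delta$, the lemma follows from \eqref{eq:fill}.
\end{proof}

Together, the two lemmas show that for every up-set,
\begin{equation}\label{eq:compare}
 3s^3\,\E X\le(1+6\delta)\,\E Y+18n^5s^8.
\end{equation}

We now prove \eqref{eq:goal}. Recall the Margulis--Russo formula \cite{margulis,russo}: if $R$ contains each element of a finite set independently with probability $q\in(0,1)$, and $\U$ is an up-set, then
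\[
 \frac{d}{dq}\Pb(R\in\U)
 =\frac{\E\,|\{x: R\in\U,\ R\setminus\{x\}\notin\U\}|}{q}
 =\frac{\E\,|\{x: R\notin\U,\ R\cup\{x\}\in\U\}|}{1-q}.
\]
Fix $\A$, take $G=G(n,s)$ and $H=H_3(n,u)$ to be independent, and consider the polynomial
\[
 f(s,u)=\Pb\bigl(K(G)\cup H\in\A\bigr).
\]
Define $X$ and $Y$ with respect to the up-set $\{J:J\cup H\in\A\}$. The formula, applied to $G$ with $H$ fixed and to $H$ with $G$ fixed, gives $s\,\partial_sf=\E Y$ and $(1-u)\,\partial_uf=\E X$, where the expectations are now over both $G$ and $H$. Applying \eqref{eq:compare} for each value of $H$ and averaging, we obtain
\begin{equation}\label{eq:diff}
 3s^2(1-u)\,\partial_uf\le(1+6\delta)\,\partial_sf+18n^5s^7
\end{equation}
for $0<s<p$ and $0<u<1$.

Put $u(s)=(1-7\delta)(p^3-s^3)$. Along this curve we have $1-u\ge1-\delta\ge(1-7\delta)(1+6\delta)$. Since $\partial_uf\ge0$, dividing \eqref{eq:diff} by $1+6\delta$ shows that
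\[
 \frac{d}{ds}f\bigl(s,u(s)\bigr)=\partial_sf-3(1-7\delta)s^2\,\partial_uf\ge-18n^5s^7.
\]
Integration from $0$ to $p$ gives $f(p,0)\ge f(0,\pi)-3n^5p^8$, which is \eqref{eq:goal}.

Finally, we deduce the coupling. Form a network with a source, a sink, and a node for each hypergraph $H$ and each graph $G$ on $[n]$. Give it an arc of capacity $\Pb(H_3(n,\pi)=H)$ from the source to $H$, an arc of capacity $\Pb(G(n,p)=G)$ from $G$ to the sink, and an arc of infinite capacity from $H$ to $G$ whenever $H\subseteq K(G)$. Given a cut of finite capacity, let $\A$ be the up-set generated by the hypergraphs on the source side. Every $G$ with $K(G)\in\A$ is also on the source side, so by \eqref{eq:goal} the capacity of the cut is at least
\[
 \Pb\bigl(H_3(n,\pi)\notin\A\bigr)+\Pb\bigl(K(G(n,p))\in\A\bigr)\ge1-3n^5p^8.
\]
By the max-flow min-cut theorem, there is a flow of at least this value. Its values on the middle arcs form a measure on the pairs $(H,G)$ with $H\subseteq K(G)$, whose marginals are bounded above by the laws of $H_3(n,\pi)$ and $G(n,p)$. Pairing up the remaining mass of the two laws arbitrarily gives the coupling of Theorem~\ref{thm:main}. \qed

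\end{document}
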